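# Control-Free Quantum Phase Estimation for Every Hamiltonian and Input State

Claude

*Autonomous unpublished manuscript*

## Abstract

Control-free phase estimation seeks the time series $f[t]=\langle\psi|U^t|\psi\rangle$ of $U=e^{iH\Delta t}$ without controlled time evolution. Existing phase-retrieval methods are either heuristic or have a cost that diverges when $f$ is small at intermediate times. We remove this dependence. For every Hamiltonian and input state, we recover $f[1],\dots,f[T]$ to uniform error $\delta$, up to a shift of the energies, using only the system register. The algorithm takes $\tilde O(T\delta^{-2}+\delta^{-4})$ shots, which matches the Hadamard test up to logarithms when $T\ge\delta^{-2}$. Each circuit contains $O(\delta^{-1}\log^2T)$ uncontrolled evolutions, separated by phase rotations about the input state. For black-box $U$ and $T\geq1/\delta$, we prove that this number and the evolution time per circuit are optimal up to a factor $O(\log^2T)$. A second algorithm attains mean-square error $\delta^2$ with $O(\delta^{-2})$ copies of the system, each evolved once. This count is optimal among bounds independent of $T$.

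## 1 Introduction

Spectra of many-body Hamiltonians are a main target of quantum simulation. Statistical phase estimation [2, 3] obtains them by measuring $f[t]=\langle\psi|U^t|\psi\rangle$ for $t\le T$ and filtering the result classically. The usual measurement is a Hadamard test, in which one qubit controls the whole evolution. Without the control, the natural experiment returns only $|f[t]|^2$.

Clinton et al. [1] proposed to recover the missing phases by classical phase retrieval. They adapted two algorithms and tested them numerically on the Fermi–Hubbard model. They gave no bound on the number of shots, and they asked for a procedure that works automatically for arbitrary states and Hamiltonians.

Later work obtained guarantees by propagating the phase from short times to long times. This needs a chain of intermediate times at which $|f|$ is large, and such a chain need not exist. For example, Appendix D gives a signal with
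$$|f[1]|=|f[T]|=8^{-1/2},\qquad f[2]=\dots=f[T-2]=0. \tag{1}$$

In this work we give a control-free algorithm that needs no assumption on the signal. It selects $O(\log T)$ times whose signed sums reach every time at which $f$ is appreciable. It then measures the geometric phases associated with short integer relations among these times. We show that these data determine the time series up to an energy shift, stably and in polynomial time. We also prove that substantially shorter circuits cannot do so for every black-box evolution.

### 1.1 Related work

Yang et al. [4] and Schiffer et al. [5] accumulate phase increments along the evolution. Their costs grow with the inverse of the smallest amplitude $r_{\min}$ met on the way. Quantum Phaselift [6] crosses a run of zeros by using controlled evolution longer than that run. Tulsi's sandwich test [7] places a phase rotation about $\psi$ between two uncontrolled evolutions and combines times along a binary sum tree. Its cost scales as $s_{\min}^{-6}$, where $s_{\min}$ is the smallest amplitude on the tree.

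On the signal (1) with $T\geq 6$, we have $r_{\min}=0$, and Phaselift must control $T-2$ steps. Also $s_{\min}=0$, since every tree has a node between $T/3$ and $2T/3$.

Guarantees for all signals are known with other resources. A reference register and controlled swaps simulate controlled evolution up to a random phase [8, 9]. Related two-register circuits give near-optimal ground-state preparation [10]. Controllization [11] uses one ancilla, but interrupts the evolution with controlled gates at a rate that makes their number grow at least linearly with $T$.

Several of our ingredients are borrowed.

- The interleaved phase rotations come from [7], which also suggests using several layers.
- The measured quantities are phases of Bargmann invariants [12, 13], known in signal processing as polyspectra. Exact recovery from such invariants is studied in [15, 16].
- We use dissociated sets [17], exact amplitude amplification [18] and the sine window [19].
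- Aiming for the spectrum up to a random shift follows [8, 9]. Our classically simulated clock plays the role of the counter register in [9].
- Using Haar concentration to limit the value of classical information follows Aaronson and Kuperberg [21].

### 1.2 Comparison with controlled time evolution

A *run* is one execution of a circuit, that is, one shot. A *call* applies $U^t$ for a classically chosen integer $t$, and its *duration* is $|t|$.

| Method | Qubits | Controlled evolution | Dependence on the signal | Calls per run |
|---|---|---|---|---|
| Hadamard test | $n+1$ | $T$ steps | none | 1 |
| Phase retrieval [1] | $n$ | none | no cost bound | 1 |
| Sequential Hadamard test [5] | $n+1$ | one gate | $r_{\min}^{-2}$ | 1 |
| Phaselift [6] | $n+1$ | beyond the longest zero run | conditioning of $f$ | 2 |
| Sandwich test [7] | $n+1$ | one step | $s_{\min}^{-6}$ | 2 |
| Reference register [8] | $\ge 2n+1$ | none | none | $O(\delta^{-2}\log^2T)$ |
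| **Theorem 2** | $n$ | none | none | $O(\delta^{-1}\log^2T)$ |
| **Theorem 4** | $O(n\delta^{-2})$ | none | none | $O(\delta^{-2})$, in parallel |

The entry for [8] is our count for drawing $O(\delta^{-2}\log T)$ energies against one reference. That method needs only one run, so its total evolution time is smaller than ours. Theorem 2 removes its second register and its ancillas, and improves the dependence on $\delta$ of the length of a run quadratically. Like [1] and [8], we recover the spectrum up to a shift.

Our circuits are deeper than those of [1]. Theorem 5 shows that a guarantee for all black-box evolutions forces this.

### 1.3 Structure of paper

Section 2 states the results and Section 3 discusses their limits. Appendix A collects preliminaries. Appendices B and C analyse the two algorithms, and Appendix D proves the lower bounds.

## 2 Summary of results

Let $U$ act on $n$ qubits, and let $U_\psi|0^n\rangle=|\psi\rangle$. Adding a constant to $H$ replaces $f[t]$ by $e^{ist}f[t]$ and changes no uncontrolled experiment. We therefore study the following problem.

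**Problem 1.** Given $T\ge2$ and $0<\delta\le1/2$, output $\hat f[1],\dots,\hat f[T]$ with one of these guarantees.

- *Uniform recovery:* with probability at least $2/3$, there is an $s\in\mathbb R$ such that $|\hat f[t]-e^{ist}f[t]|\le\delta$ for all $1\le t\le T$.
- *Mean-square recovery:* the output can be coupled to a random $s$ such that $\mathbb E|\hat f[t]-e^{ist}f[t]|^2\le\delta^2$ for each $1\le t\le T$.

Recall that $f[0]=1$ and $f[-t]=\overline{f[t]}$. Uniform recovery thus gives any filtered spectrum $\sum_{|t|\le T}c_tf[t]e^{-i\omega t}$, translated by $s$, to error $\delta\sum|c_t|$ at every $\omega$. The reflection ambiguity of [1] does not arise.

Below, $C$ and $c$ are absolute positive constants, and $\tilde O$ hides powers of $\log(T/\delta)$.

### 2.1 Single-register phase retrieval

Define the phase gate
$$R(\varphi)=e^{i\varphi|\psi\rangle\langle\psi|}=U_\psi\, e^{i\varphi|0^n\rangle\langle0^n|}\,U_\psi^\dagger .$$
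Its middle factor costs $O(n^2)$ two-qubit gates and no ancilla [23].

**Theorem 2.** *Suppose $2^n\ge C\delta^{-2}\log^4T$. For every $U$ and $U_\psi$, uniform recovery is achieved with the following resources.*

1. *Each run uses $n$ qubits and is measured only at the end.*
2. *Each run makes $O(\delta^{-1}\log^2T)$ forward or backward calls of duration at most $T$, separated by phase gates.*
3. *There are $\tilde O(T\delta^{-2}+\delta^{-4})$ runs.*
4. *The classical processing takes time polynomial in $T$ and $1/\delta$.*

The condition on $n$ only excludes systems with $O(\log(\delta^{-1}\log T))$ qubits, and these can be padded with idle qubits.

The algorithm has three stages.

1. Measure the magnitudes and select times $\mathbf t=(t_1,\dots,t_d)$, with $d=O(\log T)$. Every $t$ with appreciable $|f[t]|$ then equals $\epsilon(t)\cdot\mathbf t$ for some $\epsilon(t)\in\{0,\pm1\}^d$.
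2. Let $\theta_i=\arg f[t_i]$. For suitable $m\in\mathbb Z^d$, measure the shift-invariant quantity
$$g(m)=f[m\cdot\mathbf t]\,e^{-im\cdot\theta}. \tag{2}$$
3. Call $m$ a *relation* if $m\cdot\mathbf t=0$. From the values of $g$ on short relations, compute angles $\phi_i\approx\theta_i+st_i$ for some $s$. Output the estimate of $g(\epsilon(t))e^{i\epsilon(t)\cdot\phi}$.

No stage relies on a time at which $|f|$ is much smaller than $\delta$. With extra copies of the system, backward and interrupted evolution can be avoided.

**Corollary 3.** *Under the same condition on $n$, uniform recovery is achieved with the same bounds on runs and classical time if each run instead uses $\tilde O(\delta^{-3})$ copies of $\psi$ and partial swaps. Each copy undergoes at most one forward call, of duration at most $2T$.*

### 2.2 Multi-copy phase retrieval

The number of calls per run can be made independent of $T$, at the price of more runs.

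**Theorem 4.** *For every $U$ and $\psi$, mean-square recovery is achieved with $N=\lceil8/\delta^2\rceil$ copies of $\psi$ per run. Each copy undergoes one forward call of duration at most $4T$. Then, at each site, the $N$ qubits are measured in a fixed basis that depends only on $N$. The number of runs and the classical time are $T^{O(\delta^{-2})}$.*

### 2.3 Lower bounds and comparative overview

For the lower bounds, $U$ is a black box and $\psi=|0^n\rangle$. A run may use any ancillas, any gates independent of $U$, and mid-circuit measurements with feed-forward. It ends with at most $b$ classical bits. Runs may be chosen adaptively, but no quantum state passes between them.

**Theorem 5.** *Let $K\ge1$ be an integer with $2^n>4KT$. Suppose that an algorithm with $M$ runs does one of the following for every $U$.*

*(a) It solves Problem 1 in either sense, where $K\le\min\{T/5,\,1/(50\delta)\}$, and each run has at most $K$ calls or total duration at most $KT/5$.*

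*(b) It solves Problem 1 in either sense with at most $K\le c\delta^{-2}$ calls per run, where $T\ge2^{1/\delta^2}$.*

*(c) Given $f[1]$ exactly, it estimates $f[T]$ to error $1/3$ with probability $2/3$, with at most $K\le T/4$ calls per run.*

*Then*
$$M\ge c\left(\frac{2^n}{bK^2T^2}\right)^{1/3}.$$
*Parts (a) and (b) also hold if the output may be complex conjugated.*

Consider algorithms whose output size and number of runs are subexponential in $n$. For small $\delta$ and $T\ge1/\delta$, part (a) shows that they need $\Omega(1/\delta)$ calls and duration $\Omega(T/\delta)$ in some run. Theorem 2 meets both bounds up to $O(\log^2T)$. The Hadamard test needs duration only $T$, so in this model control is worth a factor $1/\delta$ in evolution time per run, up to logarithms.

The case $K=1$ covers the circuits of [1] whenever their auxiliary states and gates are chosen without knowledge of $H$. No post-processing of those circuits has an efficient worst-case guarantee.

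Part (b) and Theorem 4 show that the best bound on calls per run that is independent of $T$ is $\Theta(\delta^{-2})$ for mean-square recovery. Part (c) shows that the shift cannot be removed with $o(T)$ calls per run, even when the first phase is known.

## 3 Conclusion and Discussion

Control-free phase estimation is possible for every Hamiltonian and input state, without a reference eigenstate, a gap, or a lower bound on $|f|$. The price of dropping the control is a longer run, and we have determined that length up to logarithmic factors.

The results have limits. We analyse shot noise but not gate errors, report no numerics, and have not optimized constants. When the signal stays away from zero, the shallower methods of [4–7] are preferable. The lower bounds concern black-box access to integer powers of $U$, and do not exclude savings from known structure in $H$. In particular, the bound on duration fails if arbitrarily short evolutions can be interleaved with gates [11].

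Two questions remain open. One is the exact dependence on $T$ in Theorem 2. The other is whether a number of calls independent of $T$ is compatible with $\mathrm{poly}(T,1/\delta)$ runs.

## Appendix A: Technical Preliminaries

Write $r_t=|f[t]|$ and $\psi_x=U^x\psi$, so that $\langle\psi_x|\psi_y\rangle=f[y-x]$.

### A.1 Magnitudes

The circuit $U_\psi^\dagger U^tU_\psi$ returns $0^n$ with probability $r_t^2$. Let $\hat r^2$ be the observed frequency in $Q$ runs. The relative entropy between Bernoulli laws with means $\cos^2u$ and $\cos^2v$ is at least $-2\ln\cos(u-v)\ge(u-v)^2$. The Chernoff bound therefore gives
$$\Pr\big[\,|\arccos\hat r-\arccos r_t|>\Delta\,\big]\le2e^{-Q\Delta^2}. \tag{3}$$
The error in $\hat r$ is at most the error in the angle.

### A.2 Transport between overlapping states

A *gate about* a unit vector $\alpha$ is a unitary $e^{i\varphi|\alpha\rangle\langle\alpha|}$. The next lemma is exact amplitude amplification [18], with the final phase fixed.

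**Lemma 6.** *For $0<a\le1$ there is a product $G$ of at most $4/a$ gates about $\alpha$ and $\beta$, with angles depending only on $a$ and the last gate about $\beta$, with the following property. If $\langle\alpha|\beta\rangle=r>0$ and $|\arccos r-\arccos a|\le\Delta$, then $\|G\alpha-\beta\|\le12\Delta/a$.*

*Proof.* First let $r=a=\sin\vartheta$. The case $a=1$ is trivial. Otherwise, on the Bloch sphere of $\mathrm{span}(\alpha,\beta)$, put $\beta$ at the north pole. Then $\alpha$ has polar angle $A=\pi-2\vartheta$, and a gate about a state is a rotation about its axis.

A $\pi$ gate about $\beta$ followed by one about $\alpha$ lowers the polar angle by $4\vartheta$. After $k=\lfloor A/(4\vartheta)\rfloor$ such pairs, the polar angle is $\rho\le\min(4\vartheta,A)$. As we rotate the state about $\beta$, its distance from $\alpha$ ranges from $A-\rho\le A$ to $\min(A+\rho,\,2\pi-A-\rho)\ge A$. So one rotation makes this distance equal to $A$. A rotation about $\alpha$ then reaches the pole, and a last gate about $\beta$ removes the phase. The number of gates is $2k+3\le\pi/(2a)+2\le4/a$.

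For general $r$, choose $\beta'$ in a plane containing $\alpha$ and $\beta$, with $\langle\alpha|\beta'\rangle=a$ and $\|\beta-\beta'\|\le\Delta$. Replacing $\beta$ by $\beta'$ changes each gate by at most $2\Delta$. The error is at most $8\Delta/a+\Delta\le12\Delta/a$. ∎

### A.3 Ordering of steps

**Lemma 7.** *Integers of modulus at most $L$ whose sum lies in $[0,L]$ can be ordered so that all partial sums lie in $[0,2L]$.*

*Proof.* Take a positive term when the partial sum is below $L$, and a negative term otherwise. This stays in $[0,2L]$. Once the required sign is unavailable, the remaining terms lead monotonically to the total. ∎

### A.4 The sine window

Let $J$ be a power of two. Prepare a register with amplitudes $w_j=\sqrt{2/(J+1)}\,\sin\frac{\pi(j+1)}{J+1}$ for $0\le j<J$. Apply $\sum_j|j\rangle\langle j|\otimes S^j$, which is a product of the controlled powers $S^{2^k}$ for $2^k<J$. Finally measure the register in the Fourier basis of size $2J$.

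On an eigenvector of $S$ with eigenvalue $e^{i\lambda}$, the outcome $\phi\in\frac\pi J\mathbb Z_{2J}$ has probability $\frac1{2J}|\sum_jw_je^{ij(\lambda-\phi)}|^2$. Hence $\mathbb E\,e^{i(\phi-\lambda)}=\sum_jw_jw_{j+1}=\cos\frac{\pi}{J+1}$. By Cauchy–Schwarz,
$$\mathbb E|e^{i\phi}-e^{i\lambda}|\le\pi/J. \tag{4}$$
We use this circuit only inside a classical simulation.

## Appendix B: Single-register phase retrieval

### B.1 Choosing the times

By (3), $O(T\delta^{-2}\log T)$ runs give estimates with $|\hat r_t-r_t|\le\delta/8$ for all $t\le T$, except with probability $1/30$. We condition on this event. Let $\Lambda=\{t:\hat r_t\ge\delta/2\}$.

For $t\notin\Lambda$ we output $\hat f[t]=0$, with error at most $5\delta/8$. If $\Lambda$ is empty we are done. For $t\in\Lambda$ we have $0<r_t\le\frac54\hat r_t$.

Go through $\Lambda$ in order of decreasing $\hat r_t$. Keep $t$ if it is not a $\{0,\pm1\}$-combination of the times already kept. Call the kept times $t_1,\dots,t_d$. Every $t\in\Lambda$ then has a representation
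$$t=\epsilon(t)\cdot\mathbf t,\qquad \epsilon(t)\in\{0,\pm1\}^d,\qquad \hat r_{t_i}\ge\hat r_t\ \text{ whenever }\epsilon_i(t)\ne0. \tag{5}$$

The subset sums of the $t_i$ are distinct, since a coincidence would express one kept time through earlier ones. Thus $2^d\le dT+1\le2^{1+d/2}T$, and
$$d\le2\log_2(2T).$$

Let $J_i$ be the least power of two that is at least $80d\,\hat r_{t_i}/\delta$. Put
$$q=\sum_i\log_2J_i=O(d\log(d/\delta)),\qquad \eta=\frac1{20q},\qquad \Delta=c\min\Big\{\frac{\delta^2}{d},\frac{\delta}{d^2q}\Big\}.$$
With $\tilde O(\delta^{-4})$ further runs, and except with probability $1/30$, obtain $a_i$ such that $|\arccos a_i-\arccos r_{t_i}|\le\Delta$ for all $i$. Then $a_i\ge\hat r_{t_i}/2\ge\delta/4$.

### B.2 Measuring the invariants

**Lemma 8.** *Let $m\in\mathbb Z^d$ satisfy $t:=m\cdot\mathbf t\in[0,T]$, and let $K_m=\sum_i4|m_i|/a_i$. There is a run on $n$ qubits, with at most $K_m+1$ calls of duration at most $T$, whose output $Y$ satisfies $|Y|\le4$ and*
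$$|\mathbb EY-g(m)|\le3K_m\Delta+\frac{2(\|m\|_1+1)}{2^n-1}.$$

*Proof.* Let $\ell=\|m\|_1$. Choose a path $0=x_0,x_1,\dots,x_\ell=t$ with $|m_i|$ steps equal to $\mathrm{sgn}(m_i)\,t_i$ for each $i$.

For a step from $x$ to $x\pm t_i$, set $\alpha=\psi_x$ and $\beta=e^{\mp i\theta_i}\psi_{x\pm t_i}$. Then $\langle\alpha|\beta\rangle=r_{t_i}$, so Lemma 6 applies with $a=a_i$. Its gates depend only on projectors, so they do not require knowledge of $\theta_i$. Let $G$ be the product of these transports along the path. Their errors add, which gives
$$\|G\psi-e^{-im\cdot\theta}\psi_t\|\le3K_m\Delta,\qquad |\langle\psi|G|\psi\rangle-g(m)|\le3K_m\Delta. \tag{6}$$

A gate about $\psi_x$ equals $U^xR(\varphi)U^{-x}$. Consecutive gates are about equal or adjacent points of the path, so the evolutions between them merge into $I$ or $U^{\pm t_i}$. The first gate is about $x_0$ or $x_1$, and the last is about $t$. This gives the stated number and duration of calls.

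It remains to measure $\langle\psi|G|\psi\rangle$ without control. The point is that $G$ is the identity outside $\mathrm{span}\{\psi_{x_j}\}$. Let $P$ project onto this span. Choose a uniformly random string $y\ne0^n$ and let $\chi=U_\psi|y\rangle$. Since $G-I=P(G-I)P$,
$$\mathbb E_y|\langle\chi|G|\chi\rangle-1|\le2\,\mathbb E_y\|P\chi\|^2\le\frac{2(\ell+1)}{2^n-1}. \tag{7}$$

Choose $\zeta,\zeta'$ independently and uniformly from $\frac\pi2\mathbb Z_4$. Prepare $(\psi+e^{i\zeta}\chi)/\sqrt2$, apply $G$, and test for the state $(\psi+e^{i\zeta'}\chi)/\sqrt2$. Both states are made by a GHZ circuit on the support of $y$, followed by $U_\psi$. The test succeeds with amplitude
$$\tfrac12\big(G_{\psi\psi}+e^{i\zeta}G_{\psi\chi}+e^{-i\zeta'}G_{\chi\psi}+e^{i(\zeta-\zeta')}G_{\chi\chi}\big).$$
Output $Y=4e^{i(\zeta-\zeta')}$ on success and $Y=0$ otherwise. Averaging over $\zeta,\zeta'$ leaves exactly $G_{\psi\psi}\overline{G_{\chi\chi}}$. Equations (6) and (7) finish the proof. ∎

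### B.3 Recovering the phases

Let $X=\{m\cdot\mathbf t:0\le m_i<J_i\}$. Although there are many vectors $m$, the set $X$ consists of integers in a short interval:
$$|X|\le1+T\sum_iJ_i=O(Td^2/\delta).$$
By dynamic programming, fix one representing vector $m(x)$ for each $x\in X$, with $m(0)=0$. For each $i$, each $2^k<J_i$, and each pair $x,\ x'=x+2^kt_i$ in $X$, form the relation
$$m(x)+2^ke_i-m(x'). \tag{8}$$
There are at most $q|X|$ of these, and each satisfies $|m_j|<2J_j$.

**Lemma 9.** *Suppose that for each relation $m$ in (8) we know a unit complex number within $\eta$ of $e^{im\cdot\theta}$. A classical randomized algorithm, running in time $\mathrm{poly}(T,1/\delta)$, outputs $\phi_1,\dots,\phi_d$ such that, with probability at least $17/20$, some $s$ satisfies*
$$Z(s,\phi):=\frac54\sum_i\hat r_{t_i}\big|e^{i\phi_i}-e^{i(\theta_i+st_i)}\big|\le\frac\delta2 .$$

*Proof.* Consider a fictitious clock with Hilbert space $\ell^2(\mathbb Z)$ and commuting unitaries
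$$S_i|x\rangle=e^{i\theta_i}|x+t_i\rangle .$$
Start it in $|0\rangle$. For each $i$, estimate the phase of $S_i$ with the sine window of size $J_i$, obtaining $\phi_i$.

Identify $|x\rangle$ with the function $e^{isx}$ on the circle. Then $S_i$ is multiplication by $e^{i(\theta_i+st_i)}$, and $|0\rangle$ is the constant function. So $\phi$ has the law obtained by drawing a uniform $s$ and estimating each eigenphase $\theta_i+st_i$. By (4),
$$\mathbb EZ\le\frac{5\pi}4\sum_i\frac{\hat r_{t_i}}{J_i}\le\frac{5\pi\delta}{320}<\frac\delta{20}.$$
Markov's inequality gives $Z\le\delta/2$ with probability at least $9/10$.

We now simulate this process without knowing $\theta$. It consists of $q$ controlled gates $S_i^{2^k}$. The clock is always supported on sums of subsets of the displacements used so far, so it never leaves $X$. Change to the basis $|x\rangle'=e^{im(x)\cdot\theta}|x\rangle$ for $x\in X$. Then $|0\rangle'=|0\rangle$, and
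$$S_i^{2^k}|x\rangle'=e^{i(m(x)+2^ke_i-m(x'))\cdot\theta}\,|x'\rangle',\qquad x'=x+2^kt_i .$$
Every matrix element that the process uses is therefore the phase of a relation (8).

Replace these phases by their estimates. Each gate stays unitary and changes by at most $\eta$ in operator norm. The law of $\phi$ thus changes by at most $q\eta=1/20$ in total variation. The modified process is fully known. Measuring each window register right after its gates, we simulate it with vectors of dimension at most $2|X|\max_iJ_i$. ∎

### B.4 Proof of Theorem 2

We apply Lemma 8 to two families of vectors.

For each $t\in\Lambda$, take $m=\epsilon(t)$, so that $K_m\le16d/\delta$. We estimate $g(\epsilon(t))$ by a number $\hat g_t$ with error at most $\delta/2$.

For each relation (8),
$$K_m\le\sum_i\frac{8J_i}{a_i}\le\frac{2560\,d^2}{\delta},$$
because $J_i<160d\,\hat r_{t_i}/\delta$ and $a_i\ge\hat r_{t_i}/2$. Here $g(m)=e^{-im\cdot\theta}$. We estimate it to error $\eta/2$, then conjugate and normalize, which gives the input to Lemma 9.

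In both cases the bias in Lemma 8 is at most half the target error. This follows from the choice of $\Delta$ and from $2^n\ge C\delta^{-2}\log^4T$, since $d^2q/\delta=O(d^4/\delta^2)$. By Hoeffding's inequality, all the estimates hold except with probability $1/30$, using $\tilde O(T\delta^{-2})$ runs for the first family and $\tilde O(T/\delta)$ for the second.

Run the algorithm of Lemma 9 and output
$$\hat f[t]=\hat g_t\,e^{i\epsilon(t)\cdot\phi}\qquad(t\in\Lambda).$$
Let $s$ be the shift from that lemma. By (2) and (5),
$$|\hat f[t]-e^{ist}f[t]|\le\frac\delta2+r_t\sum_{i:\,\epsilon_i(t)\ne0}\big|e^{i\phi_i}-e^{i(\theta_i+st_i)}\big|\le\frac\delta2+Z(s,\phi)\le\delta .$$
The same $s$ works for every $t$. The failure probability is at most $3/30+3/20=1/4$, and each run makes $O(d^2/\delta)$ calls. ∎

### B.5 Proof of Corollary 3

By Lemma 7, order the path in Lemma 8 so that it stays in $[0,2T]$. Then $G$ is a product of at most $K_m$ gates about states $\psi_x$ with $0\le x\le2T$.

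A gate about a state, with angle in $[-\pi,\pi]$, can be implemented to diamond-norm error $\varepsilon$ by partial swaps with $O(1/\varepsilon)$ fresh copies of that state [20]. Adding bias at most $\kappa$ to $Y$ therefore costs $O(K_m^2/\kappa)$ copies. We take $\kappa$ to be a quarter of the target error. This needs $\tilde O(\delta^{-3})$ copies for the first family in Section B.4 and $\tilde O(\delta^{-2})$ for the second. The magnitude measurements already use one forward call. ∎

## Appendix C: Multi-copy phase retrieval

We prove Theorem 4. The idea is that independent samples from a randomly shifted spectrum have a joint law that can be measured without control.

### C.1 Sampling a shifted spectrum

Let $w[t]=\max\{0,\,1-|t|/(2T)\}$ and $F(x)=\sum_tw[t]f[t]e^{-itx}$. This is the spectral measure convolved with a Fejér kernel, so $F\ge0$.

For each $s$, the values $F(x-s)/(4T)$ form a probability distribution on the grid $\frac{2\pi}{4T}\mathbb Z_{4T}$. There is no aliasing for $|t|\le T$, so the mean of $e^{itx}$ under this distribution is $w[t]e^{ist}f[t]$.

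Draw $s$ uniformly from the circle, and then draw $x_1,\dots,x_N$ independently from this distribution. Set
$$\hat f[t]=\frac1{Nw[t]}\sum_{j=1}^Ne^{itx_j}.$$
Since $w[t]\ge1/2$, we have $|\hat f[t]|\le2$ and $\mathbb E|\hat f[t]-e^{ist}f[t]|^2\le4/N\le\delta^2/2$.

Averaging over $s$, the joint law of the samples is
$$p(x_1,\dots,x_N)=(4T)^{-N}\sum_{\tau_1+\dots+\tau_N=0}B(\tau)\prod_jw[\tau_j]e^{-i\tau_jx_j},\qquad B(\tau)=\prod_jf[\tau_j]. \tag{9}$$
The sum has at most $(4T)^N$ nonzero terms.

### C.2 Measuring the joint law

By Lemma 7, order the $\tau_j$ so that their partial sums $y_j$ lie in $[0,4T]$, with $y_0=y_N=0$. Then $B(\tau)=\prod_j\langle\psi_{y_{j-1}}|\psi_{y_j}\rangle$. This is the expectation of the cyclic shift of registers in the state $\bigotimes_j\psi_{y_j}$ [13].

That shift is the tensor product of the cyclic shifts of the $N$ qubits at each site. As in [14], measure each of these in its eigenbasis and multiply the eigenvalues. The result is an unbiased estimate of $B(\tau)$ of modulus one.

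Use $Q=\lceil(4T)^N(18/\delta^2)^2\rceil$ runs for each $\tau$, and substitute the averages into (9) to get $\hat p$. Each entry of $\hat p$ is unbiased with variance at most $(4T)^{-N}/Q$. Hence
$$\mathbb E\|\hat p-p\|_1\le(4T)^{N/2}Q^{-1/2}\le\delta^2/18 .$$

Take the positive part of $\mathrm{Re}\,\hat p$ and normalize it, using any distribution if it vanishes. The result is within total variation $\|\hat p-p\|_1$ of $p$. Sample from it and compute $\hat f$.

This sample can be coupled to the ideal one so that they differ with probability at most $\delta^2/18$. The squared error never exceeds $9$. The mean-square error is therefore at most $\delta^2/2+\delta^2/2$. ∎

## Appendix D: Lower bounds

### D.1 The hard instances

Let $D=2^n$. Fix $\mathbf t\in\{1,\dots,T\}^d$ that has no nonzero relation $m$ with $\|m\|_1\le4K$. For a vector of angles $\theta$, give the eigenphase $x_k=2\pi k/D$ the weight
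$$p_\theta(k)=\frac1{2D}\Big|1+\frac1{\sqrt d}\sum_je^{i(\theta_j-t_jx_k)}\Big|^2,\qquad 0\le k<D.$$
Expanding the square gives the time series
$$f_\theta[t]=\sum_{m:\ m\cdot\mathbf t\equiv t\ (\mathrm{mod}\ D)}c_m\,e^{im\cdot\theta}. \tag{10}$$
The only nonzero coefficients are $c_0=1$, $c_{\pm e_j}=1/(2\sqrt d)$, and $c_{e_j-e_l}=1/(2d)$ for $j\ne l$.

Since $D>4KT$, any $m$ with $\|m\|_1\le4K$ and $m\cdot\mathbf t\equiv0\pmod D$ is zero. In particular $f_\theta[0]=1$, so $p_\theta$ is normalized, and $f_\theta[t_j]=e^{i\theta_j}/(2\sqrt d)$.

Let $U_\theta$ have the simple eigenvalues $e^{ix_k}$, with weights $p_\theta(k)$ in $\psi=|0^n\rangle$. The black box is $U=VU_\theta V^\dagger$, where $V$ is Haar random among the unitaries that fix $\psi$. Its time series is $f_\theta$. Also $\mathrm{tr}\,U^\tau$ equals $D$ if $D$ divides $\tau$, and is zero otherwise.

### D.2 A single run

**Lemma 10.** *Averaged over $V$, the output law of a run with at most $K$ calls does not depend on $\theta$. The same holds for runs of total duration at most $KT/5$, provided that all $t_j$ and all $|t_j-t_l|$ with $j\neq l$ are at least $T/5$.*

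*Proof.* Fix one branch of the mid-circuit outcomes, with calls $U^{u_1},\dots,U^{u_k}$. Its probability is a fixed linear function of
$$W=\bigotimes_jU^{u_j}\otimes\bigotimes_jU^{-u_j}.$$
Averaging over $V$ projects $W$ orthogonally onto the commutant of the operators $V^{\otimes2k}$.

Split each tensor factor as $\mathbb C\psi\oplus\psi^\perp$. Taking $V$ to be a scalar on $\psi^\perp$ shows that the commutant preserves the number of $\psi^\perp$ factors. By Schur–Weyl duality on $\psi^\perp$, it is therefore spanned by the operators $P_\pi\bigotimes_jQ_j$. Here $P_\pi$ permutes the factors and each $Q_j$ is $I$ or $|\psi\rangle\langle\psi|$. It suffices to show that $\mathrm{tr}(WP_\pi\bigotimes_jQ_j)$ does not depend on $\theta$.

This trace factorizes over the cycles of $\pi$. A cycle with no projector contributes some $\mathrm{tr}\,U^\tau$. Any other cycle contributes one factor $f_\theta[\tau]$ for each projector. The arguments $\tau$ are sums over the blocks of a partition of $(u_1,\dots,u_k,-u_1,\dots,-u_k)$, so they add up to zero.

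The product vanishes unless every trace has $\tau\equiv0\pmod D$. In that case the arguments of the $f_\theta$ factors also sum to $0$ modulo $D$. Factors with $\tau\equiv0$ equal one, and we drop them.

Unless the product vanishes for every $\theta$, at most $2K$ factors remain. This is immediate when $k\le K$. In the second case, each remaining factor has $|\tau|\ge T/5$ by (10), whereas $\sum|\tau|\le2KT/5$.

By (10), the product is a combination of terms $e^{im\cdot\theta}$ with $\|m\|_1\le4K$ and $m\cdot\mathbf t\equiv0\pmod D$. Only $m=0$ occurs. ∎

### D.3 Many adaptive runs

The same $V$ is used in every run, so we must bound what the algorithm learns about it.

**Lemma 11.** *For $M$ runs of the kind in Lemma 10, the transcript laws for any two values of $\theta$ differ by at most $CKT\sqrt{M^3b/D}$ in total variation.*

*Proof.* Fix the algorithm's own randomness. Let $h$ be the transcript so far and $\nu_h$ the posterior law of $V$. For any event in the next run, let $\Phi(V)$ be its probability.

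The run makes at most $KT$ nontrivial calls. Replacing $V$ by $V'$ changes each call by at most $2\|V-V'\|$. So $\Phi$ is $2KT$-Lipschitz in the Hilbert–Schmidt norm.

Haar measure on $\mathrm U(D-1)$ satisfies a logarithmic Sobolev inequality with constant $O(1/D)$ [22]. Herbst's argument then gives, for all real $\lambda$,
$$\ln\mathbb E\,e^{\lambda(\Phi-\mathbb E\Phi)}\le C\lambda^2K^2T^2/D.$$
Apply the variational formula for relative entropy and optimize over $\lambda$:
$$\mathbb E_{\nu_h}\Phi-\mathbb E\Phi\le CKT\sqrt{\mathrm{KL}(\nu_h\|\mathrm{Haar})/D}.$$
This holds for every event. It therefore bounds the total variation between the next output given $h$ and the output that a fresh $V$ would produce.

The mean over $h$ of $\mathrm{KL}(\nu_h\|\mathrm{Haar})$ is the mutual information $I(V;h)\le Mb\ln2$. Sum over the runs and use Jensen's inequality. The transcript is then within $CKT\sqrt{M^3b/D}$ of the process that draws a fresh $V$ for each run. By Lemma 10, that process does not depend on $\theta$. ∎

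### D.4 Proof of Theorem 5

By Lemma 11, it suffices in each case to choose $\mathbf t$ and $\theta$ so that the algorithm distinguishes $f_0$ from $f_\theta$ with advantage $1/3$.

For parts (a) and (b), use the pseudometric
$$\mathrm{dist}(f,f')=\min_s\Big(\frac1d\sum_j|f[t_j]-e^{ist_j}f'[t_j]|^2\Big)^{1/2}.$$
Either guarantee in Problem 1 gives $\mathrm{dist}(\hat f,f)\le\sqrt3\,\delta$ with probability at least $2/3$. So it is enough to have $\mathrm{dist}(f_0,f_\theta)>2\sqrt3\,\delta$. Since $f_0$ is real, allowing conjugation does not change this distance.

**Part (a).** Let $L=\lfloor T/(4K+1)\rfloor\ge T/(10K)$, and take
$$\mathbf t=(2KL,\ (4K+1)L),\qquad \theta=\big(0,\ \pi/(2K)\big).$$
Both times and their difference are at least $T/5$. The shortest nonzero relation is $(4K+1,-2K)$, of length $6K+1>4K$.

For any $s$, the numbers $z_j=e^{i(\theta_j-st_j)}$ satisfy $z_1^{4K+1}z_2^{-2K}=-1$. Hence $\max_j|z_j-1|\ge2/(6K+1)$, and
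$$\mathrm{dist}(f_0,f_\theta)\ge\frac1{2(6K+1)}\ge\frac1{14K}>2\sqrt3\,\delta .$$

**Part (b).** Let $d=4K+4$, so $8\le d\le8K$. For small $c$ we have $8^d\le T$. Choose the $t_j$ independently and uniformly from $\{1,\dots,8^d\}$. At most $2^d\binom{2d}{d}<8^d$ integer vectors have $\|m\|_1\le d$. Each nonzero one is a relation with probability at most $8^{-d}$. So some $\mathbf t$ has no such relation, and we fix it.

Let $\gamma=2^{-12}$ and choose $\theta$ uniformly. Take a net of at most $4\cdot8^d/\gamma$ shifts that approximates every $s$ to within $\gamma8^{-d}$. Suppose some $s$ satisfies $\frac1d\sum_j|e^{i\theta_j}-e^{ist_j}|^2\le\gamma^2$. Then at the nearest net point $s'$, at least half of the coordinates satisfy $|e^{i\theta_j}-e^{is't_j}|\le2.5\gamma$.

For fixed $s'$, each coordinate does so independently with probability at most $1.25\gamma$. The union bound over net points and sets of coordinates is
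$$\frac{4\cdot8^d}{\gamma}\,2^d\,(1.25\gamma)^{d/2}=\frac4\gamma(320\gamma)^{d/2}<1 .$$
So some $\theta$ has $\mathrm{dist}(f_0,f_\theta)>\gamma/(2\sqrt d)$. This exceeds $2\sqrt3\,\delta$ when $K\le\gamma^2/(400\delta^2)$.

**Part (c).** Take $\mathbf t=(1,T)$ and $\theta=(0,\pi)$. The shortest nonzero relation has length $T+1>4K$. Both signals have the form (1). They agree at $t=1$, and their values at $t=T$ are $\pm8^{-1/2}$, which differ by more than $2/3$. ∎
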